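\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}

\title[Bounded-color realization]{Bounded-color realization of primitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

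\begin{document}
\raggedbottom

\begin{abstract}
We prove that there is an absolute constant $K$ such that every finite
vertex-primitive edge-colored graph or digraph has the same automorphism
group as one with at most $K$ colors on the same vertices. No restriction is
placed on the degree, the rank or the subdegrees. Thus the Grech--Kisielewicz
hierarchies of automorphism groups of colored graphs and digraphs collapse on
primitive groups. The analogous statement for coherent closures is false.
We also show that an arbitrary finite $2$-closed group needs at most four
times as many arc colors as the most demanding of its transitive
constituents. This gives an absolute bound whenever the constituents are
primitive. The first theorem uses the classification of finite simple groups;
the second is elementary.
\end{abstract}
\maketitle

\section{Introduction}
All groups and sets are finite. A \emph{coloring} of $X^2$ is a map $c$ from
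$X^2$ to a set of colors. It is \emph{symmetric} if $c(x,y)=c(y,x)$, and
$\Aut(c)$ is the group of permutations of $X$ preserving each color class.
For $G\leq\Sym(X)$, let $G^{(2)}$ and $G^*$ be the largest permutation groups
with the same orbits as $G$ on ordered pairs and on unordered pairs,
respectively \cite{Wielandt}. Put
\begin{align*}
 k(G)&=\min\{|c(X^2)|:\Aut(c)=G^{(2)}\},\\
 k^*(G)&=\min\{|c(X^2)|:c\text{ symmetric},\ \Aut(c)=G^*\}.
\end{align*}
Sutherland \cite{Sutherland} proved that $k^*(G)\leq4$ for regular groups,
and that $k(G)\leq2d+3$ for transitive groups with subdegrees at most $d$,
where $d\geq2$. He showed that linear growth in $d$ is unavoidable if the
coloring must generate the orbital configuration by coherent closure, and
noted that this lower bound does not apply when only the automorphism group
is to be recovered. We show that for primitive groups there is no growth at
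all.

\begin{theorem}[Bounded-color realization]\label{thm:main}
There is an absolute constant $K$ such that $k(G)\leq K$ and $k^*(G)\leq K$
for every finite primitive permutation group $G$.
\end{theorem}

\begin{example}[Two limits on the theorem]\label{ex:limits}
The primitive group $3^4{:}\,2^{1+4}$ has five nontrivial orbitals, on which
its normalizer induces $\Sym(5)$ \cite{GKtsc}. Merging two of them enlarges
the automorphism group, so $K\geq5$.

Uniform cyclotomy \cite{BMW} gives primitive groups of arbitrarily large rank
whose orbital configurations are amorphic: every merging of nontrivial
orbitals is already coherent. For these groups two-dimensional
Weisfeiler--Leman refinement separates no merged orbitals. So
Theorem~\ref{thm:main} cannot be obtained from coherent closure.
\end{example}

\begin{theorem}[Reduction to transitive constituents]\label{thm:constituents}
If $G\leq\Sym(X)$ has orbits $X_1,\dots,X_t$, then
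\[
 k(G)\leq4\max_i k(G^{X_i}).
\]
In particular, $k(G)\leq4K$ if $G$ is primitive on each of its orbits.
\end{theorem}

We do not settle whether $k(G)$ is bounded for all finite groups. The two
theorems reduce that question to transitive imprimitive groups.

\subsection*{Idea of the proofs}
We cut $\Sym(X)$ down to $G$ by prescribing a bounded number of
$G$-invariant relations, called marks. The difficulty is that chains of
overgroups can be arbitrarily long, so one mark must remove many overgroups
at once. A counting argument (Lemma~\ref{lem:onemark}) shows that one mark
removes any family of pairwise permutable overgroups. Together with Schur's
lemma, it also gives Theorem~\ref{thm:constituents}.

For Theorem~\ref{thm:main}, a few marks reduce the problem to a subgroup of a
wreath product $P\wr\Sym(I)$ acting on a power $\Sigma^I$. If $P$ has many
regular orbits on $\Sigma$, we look for a point of $\Sigma^I$ with trivial
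stabilizer. Large alternating groups can prevent this, and they can be nested
to any depth. We show that the overgroups they leave behind lie in a Gelfand
pair and are therefore permutable (Proposition~\ref{prop:free}). The part of
$P$ that has no regular orbits has boundedly many layers. Its abelian layers
cost one mark each, and its nonabelian layers are controlled by marks on pairs
of coordinates (Lemma~\ref{lem:link}).

\subsection*{Related work}
\paragraph{The color hierarchy.}
Grech and Kisielewicz study the classes $GR(k)$ and $DGR(k)$ of automorphism
groups of $k$-colored graphs and digraphs, as an approach to the concrete form
of K\"onig's problem; see \cite{GJK,GKabelian}. Whether these hierarchies are
finite is, to our knowledge, open. They obtained an absolute bound for abelian
groups \cite{GKabelian}, and showed that totally symmetric colorings, the
natural source of lower bounds, have at most five colors \cite{GKtsc}.
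Primitive groups with $k(G)>2$ were constructed in \cite{GMZ,BGS}.

\paragraph{Regular orbits.}
Recovering a group from the orbit of an object with trivial stabilizer is a
standard device for hypergraphs \cite{BabaiCameron,DVS}.
Lemma~\ref{lem:coloring} adapts the usual induction for distinguishing
numbers, with diagonally linked alternating groups treated in the spirit of
\cite{DHM}. Lemma~\ref{lem:rotations} starts from Bochert's commutator. The
tensor analysis and fixed-point counts of Section~\ref{sec:linear} follow the
methods of \cite{Aschbacher84,LiebeckShalev}.

\subsection*{Consequences and organization}
Assigning distinct lengths in $[1,2]$ to the colors, as in \cite{Sutherland},
gives the following.

\begin{corollary}[Metrics with few values]
If the isometry group of a finite metric space is primitive, then it is the
full isometry group of a metric on the same set with at most $K$ nonzero
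values.
\end{corollary}

Section~\ref{sec:marks} proves Theorem~\ref{thm:constituents}.
Sections~\ref{sec:free} and~\ref{sec:product} treat product actions,
Section~\ref{sec:linear} treats primitive linear groups, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\subsection*{Notation, conventions and dependencies}
\emph{Bounded} and \emph{large} refer to absolute constants, unless a
parameter $u$ is named. In estimates, $c$ and $C$ are positive absolute
constants that may change between occurrences. We do not compute $K$. Two
subgroups \emph{permute} if their product is a subgroup. A permutation group
is a \emph{giant} if it contains the alternating group of its domain. A
\emph{strip} in a product of nonabelian simple groups is a full diagonal
subgroup of a subproduct. By Scott's lemma, a subgroup whose projection to
each factor is trivial or surjective is a product of disjoint strips. We use
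\cite{DM,KL} for standard facts, together with the following.
\begin{enumerate}
\item[(F1)] A primitive group that is not a giant has a subset with trivial
stabilizer, with $43$ exceptions of degree at most $32$. The nonsolvable
exceptions are almost simple, or affine with a point stabilizer having a
simple normal subgroup with solvable quotient \cite{Seress}.
\item[(F2)] If $Q$ is primitive of degree $m$ and not a giant, then
$|Q|=2^{o(m)}$, and the proportion of subsets with trivial stabilizer tends to
$1$ \cite{Cameron}. So for large $m$ there are at least $|Q|$ regular orbits
on subsets of size less than $m/2$.
\item[(F3)] Subgroup chains in $\Sym(m)$ have length less than $2m$
\cite{CST}.
\end{enumerate}
Results on representations and on overgroups are stated where they are used.

\section{Marks and permutable overgroups}\label{sec:marks}

Let $G\leq H$ act on a set $\Omega$, not necessarily faithfully. A
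\emph{mark} is a $G$-invariant subset of $\Omega$. To \emph{impose} a mark is
to replace $H$ by the stabilizer of that subset. Imposing $t$ marks amounts to
passing to the stabilizer of a coloring with at most $2^t$ colors. After
imposing the orbit $\omega^G$ we have $H=GH_\omega$. We call $G$
\emph{closed} in $H$ if every larger subgroup of $H$ has fewer orbits. This
property persists as $H$ decreases.

\begin{lemma}[One mark for many overgroups]\label{lem:onemark}
Let $\mathcal L$ be a family of subgroups of $H$ that contain $G$ and have
fewer orbits than $G$. Let $W$ be the space of $G$-invariant complex functions
on $\Omega$. Suppose that some basis of $W$ contains a basis of each fixed
space $W^L$, $L\in\mathcal L$. Then some mark is invariant under no member of
$\mathcal L$. Such a basis exists if the members of $\mathcal L$ permute
pairwise.
\end{lemma}
\begin{proof}
Let $B$ be the basis and $B_L=B\cap W^L$. For $\mathcal A\subseteq\mathcal L$,
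the marks invariant under all members of $\mathcal A$ are the unions of orbits
of $\langle G,\mathcal A\rangle$. There are $2^d$ of them, where
\[
 d=\dim\bigcap_{L\in\mathcal A}W^L=\Bigl|\bigcap_{L\in\mathcal A}B_L\Bigr|.
\]
By inclusion--exclusion, the number of marks invariant under no $L$ equals the
number of subsets of $B$ contained in no $B_L$. The set $B$ itself is one such
subset. If the members of $\mathcal L$ permute, their averaging operators
commute and can be diagonalized simultaneously on $W$.
\end{proof}

\begin{corollary}[Abelian layers]\label{cor:abelian}
Let $G$ be closed in $H$. Let $M\leq N$ be normal in $H$, with $M\leq G$ and
$N/M$ abelian. After one mark, $H\cap N\leq G$.
\end{corollary}
\begin{proof}
The groups $AG$, where $M\leq A\leq N$ is normalized by $G$ and $A\nleq G$,
permute pairwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constituents}]
We may assume $G=G^{(2)}$. Color the sets $X_i^2$ optimally from a common
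palette, and give all other pairs the first color. Also impose the mark
$\bigcup_{i<j}X_i\times X_j$. The resulting group $H$ fixes each $X_i$, and
$\End_H(\C X_i)=\End_G(\C X_i)$. Hence $\C X$ is a direct sum of $H$-modules
$Z_\alpha$ that are irreducible for $G$. For $G\leq L\leq H$, the space of
$L$-invariant functions on $X^2$ is
\[
 \End_L(\C X)=\bigoplus_{\alpha,\beta}\Hom_L(Z_\alpha,Z_\beta).
\]
By Schur's lemma each $\Hom_G(Z_\alpha,Z_\beta)$ has dimension at most one. So
Lemma~\ref{lem:onemark} applies to the family of all $L>G$, and one more mark
gives $H=G$.
\end{proof}

\section{Wreath products with regular symbols}\label{sec:free}

Let $P$ act on a set $\Sigma$ of \emph{symbols}. Then $P\wr\Sym(I)$ acts on
the set $\Sigma^I$ of \emph{configurations}.

\begin{proposition}[Regular symbols]\label{prop:free}
Let $a$ be large. Suppose that $P$ has no section $\Alt(a)$ and has at least
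$128a^2+2$ regular orbits on $\Sigma$. Let $G\leq H\leq P\wr\Sym(I)$, with $G$
transitive on $I$. After boundedly many marks, any two subgroups between $G$
and $H$ permute.
\end{proposition}

\subsection{Two preparatory lemmas}
Fix a transitive group, a maximal chain of its block systems, and a large even
integer $\kappa$. At each \emph{level} of the chain, a block consists of $m$
sub-blocks of some size $b$, and its stabilizer induces a primitive group on
them. Put $\gamma=\kappa b/2$.

Let $Y$ act on a union of blocks of one level, fixing each of these blocks and
preserving the lower systems. Suppose that, at this level and each lower one,
the kernel of $Y$ on the blocks induces on each block a normal subgroup of its
primitive group. If that group is a giant and $m>\gamma$, the blocks on which
the kernel is nontrivial fall into strips. Under suitable identifications, an
element of the kernel acts in the same way on all blocks of a strip. Call a
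strip of $t$ blocks \emph{crowded} if $m>\gamma^t$.

\begin{lemma}[Coloring without crowded strips]\label{lem:coloring}
If $Y$ has no crowded strip, some coloring of its points with $\kappa$ colors
has trivial stabilizer in $Y$.
\end{lemma}
\begin{proof}
At each level we partition the sub-blocks of every block into
$\min(m,\gamma)$ classes, with the same class sizes in all blocks, so that an
element of the kernel preserving every class fixes every sub-block. If
$m\leq\gamma$, use singletons. If $m>\gamma$ and the primitive group is not a
giant, refine the partition given by (F1). In the remaining case, label the
sub-blocks along a strip by $0,\dots,m-1$, with digits $x_0,\dots,x_{t-1}$ in
base $\gamma$. Partition the $t$ blocks by
$x_0,\ x_0+x_1,\ \dots,\ x_0+x_{t-1}$ modulo $\gamma$. These partitions have
class sizes differing by at most one, and together they separate the labels.
On blocks in no strip use any partition with the same class sizes.

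The \emph{type} of a colored block is its isomorphism class under all
bijections preserving the lower blocks. We claim that the blocks of size $b$
have a common list of $\kappa b$ types, each realizable so that, throughout
the block, sub-blocks in different classes have different types. This is clear
for points. Suppose the sub-blocks have such a list of $2\gamma$ types. If
$m\leq\gamma$, we obtain $\binom{2\gamma}{m}\geq2\gamma m$ multisets of types.
If $m>\gamma$, give each class two types of its own. For class sizes $n_j$
this yields
\[
 \prod_j(n_j+1)\geq2^{\gamma-1}(m-\gamma+2)\geq2\gamma m
\]
multisets. This proves the claim. An element of $Y$ preserving such a coloring
fixes all blocks, level by level from the top.
\end{proof}

Let a group act on $\Phi_1\sqcup\dots\sqcup\Phi_m$, permuting the $\Phi_i$. A
\emph{rotation} is an element of order three that permutes three of the sets
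cyclically and fixes the others pointwise. A bijection $\Phi_i\to\Phi_j$, with
$i\ne j$, is \emph{admissible} if a rotation induces it.

\begin{lemma}[Rotations]\label{lem:rotations}
Let $m\geq10$. Suppose that the group induces a giant on the sets $\Phi_i$,
and that the group induced on $\Phi_1$ by its stabilizer has no section
$\Alt(\lfloor m/2\rfloor)$. Then admissible maps exist between any two of the
sets. Identify the sets by admissible maps from $\Phi_1$. Then the admissible
maps form a group $Q$, and the rotations generate the normal closure $E$ of
$\Alt(m)$ in $Q\wr\Alt(m)$.
\end{lemma}
\begin{proof}
Let $S$ be a set of at least $\lfloor m/2\rfloor$ indices. The preimage of
$\Alt(S)$ acts outside $S$ as a group with no composition factor $\Alt(S)$.
So the elements supported on $S$ induce $\Alt(S)$. Take two such sets meeting
in one index, and an element supported on each that moves this index. Their
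commutator is a rotation. By conjugation, rotations exist on every triple, and
the third index of a rotation inducing a given map can be chosen freely.

Let a rotation induce $\alpha:\Phi_i\to\Phi_j$ and $\beta:\Phi_j\to\Phi_k$.
Let $\delta:\Phi_k\to\Phi_l$ be admissible, with $l\ne i,j$. Conjugating by a
rotation that induces $\delta$ and avoids $i,j$ gives a rotation inducing
$\alpha$ and $\beta\delta$. Thus admissible maps are closed under composition
through distinct indices, and any two consecutive admissible maps on three
distinct sets come from one rotation. So they form a group $Q$, and the
rotations are exactly the conjugates of $3$-cycles in $Q\wr\Alt(m)$.
\end{proof}

The group $E$ contains $(x,x^{-1},1,\dots,1)$ for $x\in Q$, and hence contains
the derived group $Q'$ acting on a single set. It is also the normal closure
of $\Alt(m)$ in $E$ itself.

\subsection{Proof of Proposition~\ref{prop:free}}
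\emph{Partial configurations.} Reserve two regular orbits of symbols, called
\emph{blank} and \emph{spare}. A \emph{partial configuration} assigns symbols
from the other regular orbits to at most half of the coordinates. Impose the
orbit of a configuration $\omega$ of regular symbols. Then $H=GH_\omega$, and
$H_\omega$ embeds in $\Sym(I)$. By (F3), chains from $G$ to $H$ have length
less than $2|I|$. So $2|I|$ marks on the set of partial configurations would
give $H$ the same orbits as $G$ there.

For $0\leq j\leq|I|/2$, complete the partial configurations in all ways with
exactly $j$ spare symbols and blanks elsewhere. This gives more than $|I|/2$
disjoint $H$-invariant sets, each mapping equivariantly onto the partial
configurations. One mark on $\Sigma^I$ can be chosen independently on each of
them. After four more marks, therefore,
\begin{equation}\label{eq:half}
 G\text{ and }H\text{ have the same orbits on partial configurations.}
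\end{equation}
We use no further blank or spare symbols, and only one further mark.

\emph{The inductive data.} We construct successively coarser $H$-invariant
partitions of $I$ into \emph{nodes}. Each node $\nu$ carries a subgroup
$D_\nu\leq P\wr\Sym(\nu)$, and $H$ permutes these subgroups. Put
$D=\prod D_\nu$. For some $\sigma\geq1$ and some large $a$ we require:
\begin{enumerate}
\item[(A)] The permutation character of $D_\nu$ on the cosets of
$G\cap D_\nu$ is multiplicity-free, with at most $\sigma$ constituents.
\item[(B)] The group induced in $P\wr\Sym(\nu)$ by the stabilizer of $\nu$ in
$HD$ has no section $\Alt(a)$. Its quotient $P_\nu$ by $D_\nu$ has at least
$128a^2\sigma$ regular orbits on the set of $D_\nu$-orbits of configurations
on $\nu$.
\end{enumerate}
At first the nodes are points, $D=1$ and $\sigma=1$. Write $\bar G=GD/D$ and
$\bar H=HD/D$. By (B) we may give each node a \emph{color}, which selects a
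regular orbit, and a \emph{frame}, which is a point of a fixed regular
$P_\nu$-set. The group $\bar H$ acts faithfully on the set of all frames. By
\eqref{eq:half}, $\bar G$ and $\bar H$ have the same orbits on assignments to
at most half of the nodes. In particular, $\bar H$ preserves a maximal chain
of block systems of $\bar G$ on the nodes. Use this chain, with $\kappa=8a$.

\emph{If there is no crowded strip.} Lemma~\ref{lem:coloring}, with arbitrary
frames, gives a configuration $\omega$ with $H_\omega\leq D$. After imposing
its orbit, $H\leq GD$. By (A), the permutation character of $GD$ on the cosets
of $G$ is multiplicity-free already on $D$. Its endomorphism algebra is
therefore commutative. The averaging idempotents of the intermediate subgroups
lie in this algebra, so these subgroups permute, as required.

Otherwise take the lowest level at which $\bar H$ has crowded strips. We make
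these strips the new nodes and restore (A) and (B). The number of nodes
decreases, so this will finish the proof.

A new node $\nu'$ is the union of $m$ \emph{children}, each consisting of
corresponding sub-blocks from its $t$ blocks. A child has $h=bt$ old nodes,
and $m>(4ab)^t\geq4ah$. So the group induced on a child has no section
$\Alt(\lfloor m/2\rfloor)$, either before or after factoring out $D$.

\emph{The group $\bar G$ has the same strips.} Let $n$ be the number of new
nodes, and choose a prime $r$ with $m/2+1\leq r\leq m-3$. Select $m-r+1$
children in every new node. The $\bar H$-orbit of this selection has length
divisible by $r^n$, and it is also a $\bar G$-orbit. The group induced on the
blocks of this level lies in $\Sym(t)\wr\Sym(n)$, whose order has $r$-part
less than $r^{n/2}$. Hence the kernel of $\bar G$ on the blocks induces on the
sub-blocks a group with $r$-part greater than $r^{n/2}$. By Jordan's theorem it
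is a giant on each block, so it has more than $n/2$ strips. These are unions
of equally many strips of $\bar H$, and hence equal them.

The child groups have no section $\Alt(m)$. So in each of $G$, $\bar G$ and
$\bar H$, the elements supported on $\nu'$ induce a giant on its children, and
Lemma~\ref{lem:rotations} applies. Identify the children by a subgroup
$\Alt(m)\leq G$ given by that lemma. Let $E_G$ be generated by the rotations
of $G$ on $\nu'$. Let $Q$ and $E$ be the groups obtained from $\bar H$.

\emph{The group $E_G$ maps onto $E$.} The group $Q$ fixes the $t$ sub-blocks
of a child and is normal in the group induced on the child. It has no crowded
strip. Indeed, $\bar H$ contains $Q'$ on a single child, so such a strip would
give a crowded strip of $\bar H$ at a lower level. By
Lemma~\ref{lem:coloring}, some assignment $f$ of frames and $\kappa$ colors to
one child has trivial stabilizer in $Q$.

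Place $f$ on two children. For $x\in Q$, an element of $E$ carries $(f,f)$ to
$(f,f^x)$, so some element of $\bar G$ does too. Since $\bar G$ permutes its
own admissible maps, one of them carries $f$ to $f^x$. It must be $x$. Thus
$E\leq\bar G$. The image of $E_G$ is a normal subgroup of $E$ containing
$\Alt(m)$, so it is $E$.

\emph{Condition (A).} Put $s=\sigma^h$. Let $S=\Sym(m)$ if $m>s$, and
$S=\Alt(m)$ otherwise, acting through our identifications. Let $D_0$ be the
product of the groups $D_\nu$ in one child, and $G_0$ the product of the
corresponding groups $G\cap D_\nu$. Define
\[
 D_{\nu'}=E_G\,(D_0\wr S).
\]
Modulo $D$, this is the group generated by the rotations and, when $m>s$, by
the transpositions along admissible maps. So $H$ permutes the groups
$D_{\nu'}$.

The subgroup $D_0\wr S$ is transitive on the cosets of $G\cap D_{\nu'}$, with
stabilizer containing $G_0\wr\Alt(m)$. Let $\pi$ be the permutation character
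of $D_0\wr S$ on $(D_0/G_0)^m$. It is multiplicity-free on $D_0^m$. If
$S=\Sym(m)$, the character on the cosets of $G_0\wr\Alt(m)$ is
$\pi+\pi\cdot\mathrm{sgn}$. Here $m>s$, so every constituent of
$\pi|_{D_0^m}$ is fixed by a transposition. By Clifford theory, $\pi$ and
$\pi\cdot\mathrm{sgn}$ then have no common constituent. In both cases (A)
holds with
\[
 \sigma'=2\binom{s+m-1}{m}.
\]

\emph{Condition (B).} Take $a'=m+1$; the condition on sections is clear. An
old node has $2\kappa^2\sigma$ colors. Use them to record the color from $f$,
a flag in $\{0,1\}$, and one of $\kappa\sigma$ further values. The further
values on a child form its \emph{label}; there are $\ell\geq8s$ labels. Place
$f$ on every child. For $1\leq j\leq h$, flag the first $j$ nodes of the $j$th
child, and flag nothing else. Choose the labels arbitrarily if $m>s$, and
pairwise distinct if $m\leq s$.

Suppose that an element of the group induced on $\nu'$ carries one such
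assignment to another. It preserves admissibility, so the maps it induces
between children lie in one coset of $Q$. They all preserve $f$, so they are
equal. The flags show that this common map fixes every old node, and the
frames show that it is trivial. So the element merely permutes the children,
preserving labels. It follows that each assignment has stabilizer inside
$D_{\nu'}$, and that different multisets of labels give different regular
orbits.

If $m\leq s$, the number of multisets is
$\binom{\ell}{m}\geq4^m\binom{s+m-1}{m}$. If $m>s$, it is
\[
 \binom{\ell+m-1}{m}\geq\binom{s+m-1}{m}\prod_{j=s}^{8s-1}\Bigl(1+\frac mj\Bigr)
 \geq\binom{s+m-1}{m}\Bigl(1+\frac m2\Bigr)^3.
\]
Since $m$ is large, both exceed $128a'^2\sigma'$. This proves (B) and the
proposition. \qed

\section{Layers of a product action}\label{sec:product}

\subsection{Visible composition factors}
Let $Y$ act on $\Sigma$. Let $M\leq N$ be normal in $Y$, with $N/M$ a product
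of nonabelian simple groups, and let $T$ be one of them. A \emph{witness} for
$T$ is an $x\in\Sigma$ whose stabilizer in $N_Y(T)$ does not induce all inner
automorphisms of $T$. Equivalently, $T$ moves the $C_Y(T)$-orbit of $x$. We
call $T$ \emph{visible} if it has a witness.

There is a unique smallest subnormal subgroup $E_T$ of $Y$ covering $T$. It is
normalized by $N_Y(T)$, and $T$ is its only simple quotient. Suppose that
$E_T\leq Y_1\leq Y$, and that $E_T$ has nontrivial image in a quotient $Y_2$
of $Y_1$. Then $T$ is a composition factor of $Y_2$. Any $x$ whose stabilizer
lies in $Y_1$ and maps into the stabilizer of a witness for $Y_2$ is a witness
for $Y$. Since $T$ is perfect, it suffices that this hold for a normal
subgroup of the stabilizer with solvable quotient. We use these remarks
without further comment.

\begin{lemma}[Visibility on subsets]\label{lem:vissets}
Every nonabelian composition factor of a permutation group has a witness among
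the subsets with at least two points.
\end{lemma}
\begin{proof}
Take an orbit on which $E_T$ is nontrivial, and a maximal chain of block
systems. At some level $E_T$ fixes all blocks but moves a sub-block. Using
unions of sub-blocks of one block, we reduce to a primitive group. If there is
a subset with trivial stabilizer, use it or its complement. For giants and for
the exceptions in (F1), a pair is a witness.
\end{proof}

Let $u\geq4$. Call $T$ \emph{$u$-visible} if one of the following holds:
\begin{enumerate}
\item[(V1)] $T$ is visible and $|\Out(T)|\leq u$.
\item[(V2)] $T$ is of Lie type in characteristic $p$, and the stabilizer of
some witness induces a group containing a Sylow $p$-subgroup of $T$.
\end{enumerate}

\subsection{Nonabelian layers}
For the rest of this section, $P$ fixes a symbol $0\in\Sigma$ and
$\Sigma\ne\{0\}$. The \emph{support} of a configuration is its set of nonzero
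coordinates. We assume that $G\leq H\leq P\wr\Sym(I)$, where $G$ is closed in
$H$ and transitive on $I$. Write $H_1\leq P$ for the group induced on one
coordinate by its stabilizer. It \emph{covers} $N/M$ if $(H_1\cap N)M=N$.

\begin{lemma}[Linking strips]\label{lem:link}
Let $M\leq N$ be normal in $P$, with $H\cap M^I\leq G$. Suppose that $N/M$ is
a product of at most $u$ nonabelian simple groups, each $u$-visible. After a
number of marks bounded in terms of $u$, either $H\cap N^I\leq G$ or $H_1$
does not cover $N/M$.
\end{lemma}
\begin{proof}
We may assume that $H_1$ covers $N/M$ throughout. Call the simple factors of
$(N/M)^I$ \emph{places}. The image of $H\cap N^I$ projects in each coordinate
to a normal subgroup of $N/M$. So it is a product of strips, each with at most
one place over each coordinate. For a place $f$ over $i$, with simple group
$T_f$, let $\delta_f(\omega)$ be the $C_P(T_f)$-orbit of the symbol
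$\omega_i$.

For $\omega$ with support $\{i,i'\}$, let $\delta(\omega)$ be the tuple of
these data over $i$ and $i'$. Say that $\omega$ \emph{tests} $f$ if
\[
 \{\delta(\omega'):\omega'\in\omega^G\text{ has support }\{i,i'\}\}
\]
is not $T_f$-invariant. For each $G$-orbit of pairs, and each place over a
representative pair, impose the orbit of a test if there is one. Different
orbits of pairs can share a mark, so this takes $2u$ marks. Call the resulting
group $H'$. If a place $f$ over $i$ has a test on $\{i,i'\}$, then a strip of
$H'$ through $f$ has a place over $i'$. Otherwise it would act on these data
exactly as $T_f$ does.

Let $G\leq H''\leq H'$, with $H''_1$ covering $N/M$, and let $\Theta$ be a
strip of $H''$. Its set of places is a union of those of strips of $H'$. We
claim that there are at most $u^2$ of these strips. By the preceding
paragraph, places $f,f'$ of $\Theta$ over $i,i'$ lie in one strip of $H'$ as
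soon as $f$ has a test on $\{i,i'\}$. We produce tests from a notion of
agreement, defined in the same way on all $H''$-conjugates of $\Theta$.

Suppose that $|\Out(T_f)|\leq u$, and let $Z$ be the centralizer of $\Theta$
in $H''$. Since $H''$ has at most $u$ orbits on places, $Z$ has at most $u^2$
orbits on the places of $\Theta$. If $f,f'$ lie in one such orbit, all
elements of $Z$ carrying $f$ to $f'$ induce the same bijection between their
sets of data. Say that $f$ and $f'$ \emph{agree} if their data correspond.
Using a witness, we can make them agree so that an element of $T_f$ destroys
the agreement.

Otherwise (V2) holds. Say that two places of $\Theta$ \emph{agree} if the
stabilizers in $\Theta$ of their data contain a common Sylow $p$-subgroup.
Witnesses as in (V2), suitably translated, make any two places agree. Their
stabilizers lie in proper parabolic subgroups, and $T_f$ is not a product of
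two proper parabolic subgroups. So again an element of $T_f$ destroys the
agreement.

In both cases the number of agreeing pairs of places over $\{i,i'\}$ is a
$G$-invariant function of $\delta$. The place $f$ can agree only with $f'$, so
$T_f$ changes this number. This gives a test and proves the claim.

Now let $A$ range over the preimages in $H\cap N^I$ of the products of
$G$-orbits of strips. The groups $AG$ permute, so one mark removes all those
larger than $G$. Each strip not contained in $G$ then disappears or becomes
part of a longer strip. By the claim, $u^2$ repetitions give
$H\cap N^I\leq G$.
\end{proof}

\subsection{The product theorem}
A \emph{$u$-series} for $P$ is a chain $1=N_0\leq\dots\leq N_u=R$ of normal
subgroups such that:
\begin{enumerate}
\item[(S1)] each factor is abelian, or is a product of at most $u$ nonabelian
simple groups, each $u$-visible;
\item[(S2)] $P/R$ has at least $|P/R|$ regular orbits on the set $\Sigma/R$ of
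$R$-orbits.
\end{enumerate}
Condition (S2) is automatic if $R=P$. A \emph{loss} at a nonabelian factor
$N/M$ means that $H\cap M^I\leq G$, that $H\cap N^I\nleq G$, and that $H_1$ no
longer covers $N/M$.

\begin{proposition}[Product actions]\label{prop:product}
If $P$ has a $u$-series, then after a number of marks bounded in terms of $u$,
either $H=G$ or there is a loss at a factor of the series.
\end{proposition}
\begin{proof}
Apply Corollary~\ref{cor:abelian} and Lemma~\ref{lem:link} along the series.
If there is no loss, we reach $H\cap R^I\leq G$. We may then factor out $R^I$
without changing the subgroups between $G$ and $H$. Fix a large constant
$b_0$. If $|P/R|\geq b_0$, then (S2) gives the hypothesis of
Proposition~\ref{prop:free} on $\Sigma/R$, because a section $\Alt(a-1)$
forces $|P/R|\geq(a-1)!/2$. That proposition and Lemma~\ref{lem:onemark} give
$H=G$.

Suppose that $|P/R|<b_0$. Continue through a chief series of $H_1R/R$. Its
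nonabelian factors are visible, because there is a regular orbit. After a loss
start this step again with the smaller group $H_1$. This happens boundedly
often, so we reach $H\cap P^I\leq G$. If $|I|\leq b_0$, then $|H:G|$ is now
bounded and we are done.

Otherwise choose a minimal $G$-block $\Delta\subseteq I$ with $|\Delta|>b_0$,
and a maximal proper sub-block $\Delta_0$. Marks on supports make $H$ preserve
both block systems. Regard $\Delta_0$ as one coordinate, with symbol set
$\Sigma^{\Delta_0}$. The permutation group induced on $\Delta_0$ has bounded
order, and Lemma~\ref{lem:vissets} provides witnesses through supports. As
before, boundedly many marks put the kernel of $H$ on the translates of
$\Delta_0$ inside $G$.

Now regard $\Delta$ as one coordinate. Let $Q$ be the primitive group induced
on its sub-blocks. If $Q$ has large degree and is not a giant, (F2) lets us
finish by Proposition~\ref{prop:free} and Lemma~\ref{lem:onemark}. Otherwise
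$Q$ is a giant or has bounded order. Pass through its chief factors as before;
a loss in a large giant leads to the preceding case. Then the kernel of $H$ on
the translates of $\Delta$ lies in $G$. Finally apply
Proposition~\ref{prop:free} with trivial coordinate group, taking as symbols
the $|\Delta|+1$ possible support sizes, and then Lemma~\ref{lem:onemark}.
\end{proof}

After a loss we shall apply the proposition again with $P=H_1$. Two tasks
remain: to construct $u$-series with $u$ bounded, and to bound the number of
losses.

\section{Primitive linear groups}\label{sec:linear}

\subsection{Tensor factors}
Let $U$ be a vector space over $\F_p$. Let $Y\leq\GL(U)$ be \emph{primitive}:
irreducible and preserving no nontrivial direct sum decomposition. Then every
commutative semisimple subalgebra of $\End(U)$ normalized by $Y$ is a field.
Consider the fields $F$ normalized by $Y$ and the decompositions
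\begin{equation}\label{eq:tensor}
 U=W_1\otimes_F\dots\otimes_FW_s,\qquad s\geq2,\quad d_i=\dim_FW_i\geq2,
\end{equation}
that $Y$ preserves, possibly permuting the factors. If there is one, maximize
$s$ and then $|F|$, and let $P$ denote any overgroup of $Y$ preserving it. If
there is none, let $P$ denote any overgroup of $Y$ in $\GL(U)$. In that case
put $s=1$ and $W_1=U$, and let $F$ be a maximal field normalized by $P$.
Write $q=|F|$. The \emph{factor group} $X_i\leq\PGaL(W_i)$ is induced by the
stabilizer in $P$ of the $i$th factor.

\begin{lemma}[Factor groups]\label{lem:types}
Each $X_i$ is of one of the following kinds.
\begin{enumerate}
\item It is metacyclic.
\item It has a minimal normal subgroup $A$ of order $r^{2e}$, the image of an
absolutely irreducible $r$-group of symplectic type, and $d_i=r^e$.
\item It has a nonabelian simple normal subgroup $T_i$ that is absolutely
irreducible. If $s=1$, then $F$ is the field generated by the traces of its
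quasisimple preimage.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $d_i>1$ and $X_i\cap\PGL(W_i)\ne1$. Take a minimal normal
subgroup of $X_i$ inside $\PGL(W_i)$, and let $\mathcal A$ be the $F$-algebra
spanned by its preimage. The group $X_i$ is irreducible, so $\mathcal A$ is
semisimple. The $Y$-conjugates of its center generate a field. So if the
center is a proper extension $F'$ of $F$, then $P$ fixes this factor and
normalizes $F'$. Extending scalars on the other factors, the choice of $F$
forces $\dim_{F'}W_i=1$. This is case~(1). Otherwise $\mathcal A$ is central
simple, and the maximality of $s$ gives $\mathcal A=\End_F(W_i)$. An abelian
minimal normal subgroup gives~(2). A nonabelian one is simple, again by the
maximality of $s$. Finally, if $s=1$ and the trace field $F_0$ were smaller
than $F$, then $P$ would preserve a decomposition $U=U_0\otimes_{F_0}F$.
\end{proof}

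In case (3) we call $T_i$ the \emph{simple part}. The quotient $X_i/T_i$ is
solvable of bounded derived length. So if $P$ decreases and $X_i$ remains of
this kind, then $T_i$ decreases.

\subsection{Small factors}
Let $X\leq\PGaL_d(q)$. For a linear element $g$, let $\nu(g)$ be the
codimension of its largest eigenspace over the algebraic closure. Let $\nu(X)$
be the least value of $\nu$ on nonidentity linear elements, or $d-1$ if there
are none. A linear element $g$ fixes a proportion at most
$(\nu(g)+1)q^{-\nu(g)}$ of the points. A nonlinear element of prime order
fixes only a subgeometry. So every nonidentity element fixes a proportion at
most $2q^{-\nu(X)/2}$. Fix a large constant $s_0$, put $c_0=(4\,s_0!)^4$, and
call $X$ \emph{small} if
\[
 q^{\nu(X)}\geq c_0|X|^4.
\]
Subgroups of small groups are small. For a small group, all but a proportion
$2/\sqrt{c_0}$ of the points have trivial stabilizer.

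In case (2) of Lemma~\ref{lem:types}, the inequality
$\nu([g,x])\leq2\nu(g)$, with $x\in A$, gives $\nu(X_i)\geq d_i/4$. So $X_i$
is small unless $|W_i|$ is bounded.

In case (3), write $T=T_i$ and $d=d_i$. Guralnick and Saxl \cite{GS} bound the
number of conjugates of a nontrivial automorphism needed to generate a group
containing $T$. Their bound is linear in the rank, or in the degree if $T$ is
alternating, and $d$ is at most $\nu(X_i)$ times this number. Combine this
with the lower bounds for cross-characteristic and spin modules in
\cite[Section~5.3]{KL}. If $X_i$ is not small and $|W_i|$ is large, it follows
that $T$ is alternating or of Lie type in characteristic $p$, and that
\begin{equation}\label{eq:notsmall}
 d\leq Cn\log_q|T|.
\end{equation}
Here $n$ is the least dimension of a nontrivial projective representation of
$T$ in characteristic $p$.

\begin{lemma}[Visibility on vectors]\label{lem:visvectors}
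Every nonabelian composition factor $T$ of an irreducible group $Y\leq\GL(U)$
is visible on $U$. If $p=2$, $\dim U\leq16$ and $Y$ preserves a quadratic
form, there is a singular witness.
\end{lemma}
\begin{proof}
We first note a special case. Suppose that $E_T$ is quasisimple and has no
nonzero fixed vector, and that a Sylow $p$-subgroup $S$ of $E_T$ is
noncentral. Then
\begin{equation}\label{eq:sylow}
 \text{every nonzero vector fixed by }S\text{ is a witness.}
\end{equation}
Indeed, $C_Y(T)$ centralizes $E_T$ and so preserves the fixed space of $S$,
and this space contains no nonzero $E_T$-orbit.

We use induction on $|U|$. Suppose first that $Y$ is imprimitive. If $E_T$
fixes all summands, apply induction to a summand on which it acts
nontrivially. Otherwise take a vector whose support is given by
Lemma~\ref{lem:vissets}. For the second assertion in this last case, there are
five to eight summands, of dimension two or three. They are permuted
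primitively, and a pair of them is a witness. The group $Y$ is transitive on
the nonzero vectors of the summands. So the sum of two orthogonal such vectors
from different summands is singular.

Now let $Y$ be primitive, and apply Lemma~\ref{lem:types} with $P=Y$. In the
setting of the second assertion, $s\leq4$, and a nonsolvable factor of
kind~(2) would need dimension at least $18$ over $\F_2$. So $E_T$ is
quasisimple. By the Chevalley--Warning theorem the number of nonzero singular
vectors is odd, so a Sylow $2$-subgroup fixes one. Apply \eqref{eq:sylow}.

For the first assertion, let $J$ be a set of at least two tensor factors. Take
$\bigotimes_Jv_j+\bigotimes_Jw_j$, with $v_j,w_j$ independent, and tensor it
with vectors from the other factors. The result has local rank two exactly on
$J$. If $E_T$ moves a factor, choose $J$ by Lemma~\ref{lem:vissets}. Otherwise
$E_T$ has nontrivial image in some $X_i$, and it suffices to find a witness
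for $X_i$ among the points of $W_i$. To see this for $s\geq3$, let $J$ consist
of all other factors; for $s\leq2$ use a pure tensor. In case~(3) any point is
a witness.

In case (2), $X_i$ acts irreducibly on $A$ with solvable kernel. Call
$x\in A$ singular if it has an eigenvector in $W_i$. By irreducibility all
elements are singular, unless $r=2$ and $q\equiv3\pmod4$. In that case they
are the zeros of an invariant quadratic form. If $r=2$ and $e\geq9$, then
$|X_i\cap\PGL(W_i)|<2^{2e^2+3e}$ and $\nu(X_i)\geq2^{e-2}$. The fixed-point
estimate, with $q\geq3$, gives a point with cyclic stabilizer. If $r=2$ and
$e\leq3$, the analysis of small dimensions above shows that $E_T$ acts on $A$
as a quasisimple group. Its centralizer in $\GL_{2e}(2)$ is solvable, and it
moves some maximal singular subspace. A common eigenline of that subspace is a
witness.

In the remaining cases, induction gives a singular witness $x\in A$. It
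suffices to find a point whose stabilizer in $A$ is $\langle x\rangle$. An
eigenspace of $x$ is the standard module for $x^\perp/\langle x\rangle$. It is
a sum of weight spaces indexed by $\F_r^{e-1}$, or by $\F_2^{e-2}$ for a
quadratic form of minus type. Take a vector whose nonzero components are
indexed by $0$ and the standard basis vectors. No nonzero translation
preserves this support, and no nontrivial character is constant on it. In
minus type, the noncentral elements of the remaining quaternion group have no
eigenvectors. So this vector spans the required point.
\end{proof}

Return to the group $P$, and order the factors so that
$d_1\geq\dots\geq d_s$. Call $i$ \emph{principal} if $s<s_0$ or $d_i>d_3$.
Call $i$ \emph{active} if it is principal and $X_i$ is not small. There are
boundedly many active factors. Let $R$ consist of the elements of $P$ that fix
every inactive factor and act trivially on its points.

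\begin{lemma}[Series for linear groups]\label{lem:series}
For some bounded $u$, the group $P$ has a $u$-series on $U$ ending at $R$.
\end{lemma}
\begin{proof}
Let $R_1$ be the subgroup of $R$ that fixes every factor and acts trivially on
the points of the active factors of bounded size. Then $R/R_1$ has bounded
order. Modulo scalars, $R_1$ embeds in the product of the other active groups
$X_i$. It meets the product of their simple parts in a product of strips, with
solvable quotient of bounded derived length. This gives a normal series of
bounded length. Its nonabelian simple factors are visible by
Lemma~\ref{lem:visvectors}. Each has bounded order, is alternating, or comes
from a component of $P$ of Lie type in characteristic $p$. In the last case
\eqref{eq:sylow} gives (V2). Thus (S1) holds.

If $s<s_0$, choose a random point in each inactive factor. With probability at
least $1/2$, these points have trivial stabilizers in their factor groups and
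are pairwise inequivalent under $P$. Such tuples lie in regular orbits of
$P/R$, and they extend to pure tensors. Since $|P/R|\leq s!\prod|X_i|$, the
product being over inactive factors, smallness gives (S2).

If $s\geq s_0$, replace each active $W_i$ by a subspace of dimension $d_3$,
and keep the other factors. Let $U'$ be the resulting tensor product, with
factor dimensions $d_i'$ and dimension $D\geq2^{s-3}d_1'd_2'd_3$. The
stabilizer of $U'$ in $P$ induces a projective group $X'$. Both $|X'|$ and
$|P/R|$ are at most
\[
 B=s!\,q^{sd_3^2+1}\prod_{i\text{ principal, inactive}}|X_i|.
\]
A linear element that fixes all factors and is nontrivial on the $i$th has
$\nu\geq D/d_i'$. If $i$ is principal and inactive, it has
$\nu\geq\nu(X_i)D/d_i$. An element moving the $i$th factor has
$\nu\geq D/(2d_i')$, as one sees from its commutator with a transvection of
that factor. For small factors, $4\log_q|X_i|\leq\nu(X_i)\leq d_i$. Since
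$s_0$ is large, these estimates give $q^{\nu(X')}\geq c_0B^4$. So at least
half of the points of $U'$ have trivial stabilizer in $X'$ and full local rank
in each active factor. An element of $P$ carrying one such point to another
preserves $U'$. Hence these points have stabilizers in $R$, and they lie in at
least $B$ orbits. This proves (S2).
\end{proof}

\subsection{Chains of simple parts}

\begin{lemma}[Short chains]\label{lem:chains}
Let $P$ decrease, and let $T^{(1)}>T^{(2)}>\cdots$ be the distinct simple
parts of one factor group while it is not small.
\begin{enumerate}
\item If $F$ and the trace field remain the same, the chain has bounded
length.
\item If $s=1$, the fields $F$ increase. Only boundedly many fields occur,
apart from those of classical groups of large dimension on their natural
modules.
\end{enumerate}
\end{lemma}
\begin{proof}
Discard the members of bounded order, so that \eqref{eq:notsmall} applies.
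Suppose that $T$ is of Lie type over $\F_{p^h}$, with trace field $\F_{p^f}$.
Then $f$ divides $6h$, and Steinberg's tensor product theorem gives
$d\geq n^{h/f}$ \cite[Section~5.4]{KL}. By \eqref{eq:notsmall},
$d\leq Cn^3h/f$. So $h/f$ takes boundedly many values, and $d\leq Cn^3$. The
last bound also holds for alternating groups. Thus $n$ and the trace field
determine $T$ up to boundedly many possibilities. This settles the case of
bounded $d$.

For large $n$, the results of L\"ubeck \cite{Lubeck} and James \cite{James}
show that a nontrivial irreducible module has dimension $n$, or dimension
between $n^2/4$ and $n^2$, or dimension at least $cn^3$. Hence
\begin{equation}\label{eq:ranges}
 cn^k\leq d\leq Cn^k\quad\text{for some }k\in\{1,2,3\},
\end{equation}
and $k=1$ means the natural module. We may treat each $k$ separately. Let $T$
be the first member with a given $k$, and $T'$ a later one, with parameters
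$n',d',h'$.

(1) By \eqref{eq:ranges}, $n'\geq cn$. Since $T'$ is absolutely irreducible,
it has trivial centralizer in $T$. If $T$ is alternating, then $n'\geq cn$
forces $T'$ to be alternating, with boundedly many natural orbits and at most
two fixed points. If $T$ is classical, then $T'$ lies in no proper parabolic
subgroup, so its fixed space on the natural module of $T$ has dimension at
most two. It has boundedly many nontrivial composition factors there, all of
dimension $n'$. Their first cohomology groups have bounded dimension, so there
are boundedly many trivial factors. In both cases $n=xn'+y$ with $x,y$
bounded. So $n'$ takes boundedly many values.

(2) Here $F=\End_T(U)$, so the fields increase. The alternating modules in
question are defined over the prime field. For groups of Lie type,
$\dim_{\F_p}U$ is within a constant factor of both $n^{k-1}(nh)$ and
$n'^{k-1}(n'h')$. Restricting the natural module of $T$ to a cover of $T'$
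gives $n'\leq n$ and $n'h'\leq Cnh$. For $k\geq2$ this forces $n'\geq cn$.
Hence $d'\geq cd$, and the field extension has bounded degree.
\end{proof}

\section{Proof of the realization theorem}\label{sec:proof}

Overgroups of primitive groups are primitive, so we may replace $G$ by
$G^{(2)}$ or by $G^*$. We must reduce $H=\Sym(X)$ to $G$ by boundedly many
marks on $X^2$, symmetric ones in the second case. We use the following
consequences of the classification of inclusions between primitive groups
\cite{LPS,Praeger,Aschbacher09}. Diagonal type includes groups with two
regular simple normal subgroups.
\begin{enumerate}
\item[(O1)] An overgroup of an affine group with primitive linear stabilizer
is affine with the same socle, or is almost simple with $2$-transitive socle.
\item[(O2)] An overgroup of a primitive group of diagonal type is a giant or
has the same socle.
\item[(O3)] In large degree, the overgroups of a primitive almost simple group
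are almost simple, with one exception. In it the socle is $\Sp_4(q)$ with $q$
even, and the group preserves a product $\Gamma'\times\Gamma'$ on whose
factors the socle is primitive of degree $q^2(q^2-1)/2$.
\item[(O4)] A chain of primitive almost simple groups on one set has boundedly
many distinct socles, apart from groups $\Sp_{2m}(q)$, $q$ even, acting on
quadratic forms of one type. These are nested by field extension. This is read
from the tables of inclusions in \cite{LPS}.
\end{enumerate}

\subsection{Affine groups}
Let $G=V\rtimes G_0$. In the symmetric case $-1\in G_0$, so every mark is
symmetric. Choose a $G_0$-invariant decomposition $V=\bigoplus_{i\in I}V_i$
with as many summands as possible. The group $Y$ induced on $U=V_1$ is
primitive. Impose the Hamming graph of this decomposition, so that
$H\leq\Sym(U)\wr\Sym(I)$.

If $|U|>4$, then $G$ does not contain $\Sym(U)^I$. Impose a mark that this
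group does not preserve. Then
\begin{equation}\label{eq:noproduct}
 H\text{ contains no group }L^I\text{ with }L\text{ $2$-transitive on }U.
\end{equation}
But $H$ contains $L^I$, where $L$ is the normal closure of the translations in
$H_1$. So $H_1$ is affine by (O1). This is automatic if $|U|\leq4$. We now
replace $G$ and $H$ by their stabilizers of zero, acting on $U^I$. Every
$Y$-invariant subset of $U$ gives a mark.

If $s\geq2$ in \eqref{eq:tensor}, impose the set of pure tensors in $U$. Its
maximal additive subgroups are obtained by varying one factor, and their
nonzero intersections are $F$-lines. So $H_1$ is now semilinear and preserves
\eqref{eq:tensor}. In each factor choose a subgeometry invariant under the
stabilizer in $Y$, over the smallest possible subfield, and make these choices
$Y$-equivariantly. Impose the pure tensors with factors in these
subgeometries. Every later simple part is realized over the chosen subfield.
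Its normalizer preserves a subgeometry over its trace field, so by minimality
the trace field is exactly the chosen one.

By Lemma~\ref{lem:series}, Proposition~\ref{prop:product} applies with
$P=H_1$, and applies again after every loss. We bound the number of losses.

Suppose that $s\geq2$. The active factors and their simple parts change
boundedly often, by Lemma~\ref{lem:chains}(1). While they remain the same, a
loss shrinks either the bounded group $R/R_1$ or the product of strips in
$R_1$, in the notation of Lemma~\ref{lem:series}. Each can happen only
boundedly often.

Suppose that $s=1$ and $|U|$ is large. Every loss changes the simple part $T$.
By Lemma~\ref{lem:chains}, it remains to bound the number of fields at which a
loss occurs with $T$ classical of large dimension on its natural module.

\emph{The group $Y$ is intransitive on $U\setminus\{0\}$.} At the outset
impose a smallest orbit of $Y$ on nonzero vectors, of size $\eta|U|$. Then $T$
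is orthogonal over some $\F_{q_0}$ or unitary over $\F_{q_0^2}$. All orbits of
its cover on nonzero vectors have size between $c|U|/q_0$ and $C|U|/q_0$. One
of them lies in the marked orbit, and $Y$ preserves the singular vectors.
Hence $c/\eta\leq q_0\leq C/\eta$, and only boundedly many nested fields
occur.

\emph{The group $Y$ is transitive on $U\setminus\{0\}$.} Then $T$ is linear or
symplectic. Consider the first application of Proposition~\ref{prop:product}
that starts with such a $T$, over a field $F$, and with nontrivial strips in
its layer. By \eqref{eq:noproduct}, a strip contains two coordinates $i,i'$.
It defines an isomorphism or anti-isomorphism $\theta$ between the lattices of
$F$-subspaces of $V_i$ and $V_{i'}$. Let $F^\sharp\supseteq F$ be a field of
largest order that is normalized by $Y$ and satisfies
$\dim_{F^\sharp}U\geq2$. The set
\[
 \mathcal R=\{(v,v'):v\ne0,\ 0\ne v'\in(F^\sharp v)^\theta\}
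\]
is invariant under the stabilizer in $G$ of $i$ and $i'$. Impose the union of
its $G$-translates. On the support $\{i,i'\}$ this mark is the union of
$\mathcal R$ and at most one other translate. Its fiber over $v$, with zero
added, is a union of at most two subspaces of equal size.

Suppose that a later loss occurs at a natural classical group $T'$ of large
dimension over $F'$. The strips of $T'$ lie in the product of the earlier
strips, so they respect $\theta$. They also preserve the new mark. Thus
$F^\sharp v$ has at most two images under the stabilizer of $v$ in the cover
of $T'$. Every orbit of this stabilizer outside $F'v$ has more than
$2|U|^{1/2}$ vectors. So $F^\sharp v\subseteq F'v$, and $|F'|=|F^\sharp|$ by
maximality. Hence at most two fields occur. This completes the affine case.

\subsection{Nonabelian socle}
By the O'Nan--Scott theorem, $X=\Gamma^I$ and $G\leq G_1\wr\Sym(I)$. Here $G$
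is transitive on $I$, possibly with $|I|=1$, and the induced group $G_1$ is
primitive of almost simple or diagonal type. The socle of $G$ is $N_1^I$. The
group $N_1$ is the socle of $G_1$, except in twisted wreath type, where it is
one of its two simple factors. Impose the Hamming graph, so that
$H\leq H_1\wr\Sym(I)$.

\emph{Normalizing the socle.} Let $L$ be the normal closure of $N_1$ in $H_1$.
Then $L^I\leq H$. If $L\ne N_1$, then $L^I\nleq G$, so one mark makes $L$
smaller. It therefore suffices to bound the number of groups $L$ in a chain.
In diagonal type, impose a nontrivial symmetric $G_1$-invariant relation on
one coordinate, and apply (O2).

In almost simple type we may assume that $|\Gamma|$ is large. Impose on one
coordinate a nontrivial orbital of $G_1$ of least valency $\mu$, together with
its transpose. The nontrivial subdegrees of $\Sp_{2m}(q)$ on quadratic forms
lie between $c|\Gamma|/q$ and $C|\Gamma|/q$. Its normalizer fuses at most
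$\log_2q$ suborbits into one. So if such a group is a later socle, then
\[
 c|\Gamma|/q\leq\mu\leq C|\Gamma|(\log_2q)/q.
\]
This allows only boundedly many nested fields, and (O4) bounds the chain. In
the exceptional case of (O3), first impose the Hamming graph of
$\Gamma'\times\Gamma'$, and apply the same argument on $\Gamma'$.

\emph{The quotient by the socle.} Now $H$ normalizes $N_1^I$. Let $\Sigma$ be
the set of orbitals of $N_1$, with the diagonal as $0$, and put $P=H_1/N_1$.
Modulo the socle, $G$ and $H$ act on $\Sigma^I$ as in
Section~\ref{sec:product}. Outer automorphism groups of simple groups are
solvable of bounded derived length. There are three cases.
\begin{enumerate}
\item If $G_1$ is almost simple, then $P\leq\Out(N_1)$. Its derived series is
a $u$-series, and there are no losses.
\item In twisted wreath type, $\Sigma$ is a simple group $T$, and
$T\leq P\leq\Aut(T)$. Every nonidentity element is a witness for $T$. In Lie
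type, an element central in a Sylow $p$-subgroup gives (V2). Take $R=P$. There
are no losses, since $G_1$ already covers $T$.
\item In the remaining diagonal cases, $N_1=T^k$ and
$P\leq\Out(T)\times\Sym(k)$. The image $Q$ of $P$ in $\Sym(k)$ is primitive,
or $k=2$. An orbital is a double coset of the diagonal subgroup in $T^k$. It
determines the partition of $\{1,\dots,k\}$ by equality of entries, and every
partition into two parts occurs. If $k$ is large and $Q$ is not a giant, take
$R=P\cap\Out(T)$; then (F2) gives (S2). Otherwise take $R=P$, with witnesses
from Lemma~\ref{lem:vissets}. A loss shrinks a bounded group or turns a giant
into a non-giant, so there are boundedly many.
\end{enumerate}
In each case Proposition~\ref{prop:product} gives $H=G$ after boundedly many
marks. This bounds $k(G)$.

For $k^*(G)$, all marks used to normalize the socle can be taken symmetric.
Transposition $\tau$ acts on $\Sigma$ and commutes with $P$. Replace $G$, $H$
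and $P$ by their direct products with $\langle\tau\rangle$, so that marks are
exactly the symmetric $G$-invariant sets. This adds an abelian factor at the
bottom of each series. In case~(2), $\tau$ inverts $T$, and the same witnesses
work. In case~(3), $\tau$ preserves the equality partitions. So the argument
applies unchanged, and Theorem~\ref{thm:main} follows. \qed

\end{document}
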